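\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{claim}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{fact}[theo]{Fact}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}

\newcommand{\ind}{\mathrel{\raise0.2ex\hbox{\ooalign{\hidewidth$\vert$\hidewidth\cr\raise-0.9ex\hbox{$\smile$}}}}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\alg}{\mathrm{alg}}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Aut}{Aut}

\title{On groups and fields interpretable in\\ algebraically bounded fields}
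\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent ABSTRACT. {\small We prove that every group interpretable in an algebraically bounded field, or differential field, has a definable subgroup of finite index which maps to an algebraic group, with purely imaginary fibers, by a definable map that is multiplicative up to finitely many central errors. Nothing is assumed about NIP, $\mathrm{NTP_2}$, amenability, Galois groups or imaginaries. The errors are unavoidable in general, but they can be removed on $G^{00}$ when $G$ is definably amenable. These results follow from an abstract theorem comparing an arbitrary theory with a stable one. As applications, an infinite field interpretable in an algebraically bounded field is either purely imaginary or a finite extension of it, and every group definable in $\Qp$ is, up to finite index and finite kernel, an open subgroup of an algebraic group.}

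\section{Introduction}

The rational points of an algebraic group over a field $K$ form a definable group. How far from these examples can an arbitrary definable group be? Over algebraically closed fields there are no other examples, by the Weil--Hrushovski theorem. Hrushovski and Pillay \cite{HP} showed that a definable group is locally isomorphic to an algebraic group over $\mathbb{R}$ and $\Qp$, and virtually isogenous to one over pseudo-finite fields.

Their method has two steps. A group configuration yields an algebraic group $H$, together with generic data relating it to the given group $G$. These data are then turned into a homomorphism, and this is where tameness of the theory is used. The second step was carried out by Kowalski and Pillay \cite{KP} for difference fields, by Blossier, Martin-Pizarro and Wagner \cite{BMW} for simple theories with a stable reduct, and by Montenegro, Onshuus and Simon \cite{MOS} in the presence of an invariant S1 ideal. The result closest to ours is due to Wang, and allows imaginaries. Following him, we say that a definable set is \emph{blind} to $K$, or \emph{purely imaginary}, if every definable finite correspondence from it to $K$ has finite image.

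\begin{theo}[Theorem 1.4 in \cite{W}]\label{theo_wang}
Let $T$ be an algebraically bounded theory of perfect fields, which is either NIP, or $\mathrm{NTP_2}$ with bounded Galois groups. Suppose that the group $G$ is definably amenable and has a definable map to $K^n$ with purely imaginary fibers. Then, for $M$ sufficiently saturated, there is a definable homomorphism from $G^{00}_M$ to an algebraic group, with purely imaginary kernel.
\end{theo}

In this paper, we show that the second step needs no tameness at all, provided that finitely many errors are tolerated. The \emph{defect} of a map $f : G \to H$ between groups is the set
\[ \{ f(x)f(y)f(xy)^{-1} \mid x,y \in G \}. \]
We call $f$ a \emph{central quasi-homomorphism} if its defect is a finite subset of the center of $H$. Quasi-homomorphisms with noncommutative targets were studied in \cite{FK}, and in model theory in \cite{Hr20}.

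Section 2 contains the abstract result, Theorem \ref{theo_main}. The following special case extends \cite[Theorem 1.3]{W}, where $T$ is NIP, $T_0$ is superstable and $G$ is definably amenable.

\begin{theo}[Corollary \ref{coro_abstract}]
Let $T$ be any complete theory, and $T_0$ a stable theory eliminating quantifiers and imaginaries. Suppose that the $T_0$-sorts $K$ of models of $T$ are definably closed substructures of models of $T_0$, and that algebraic closure in $K$ is given by $T_0$. Let $G$ be a definable group, with a definable map to $K^n$ whose fibers are blind to $K$. Then some definable subgroup of finite index in $G$ has a definable central quasi-homomorphism, with fibers blind to $K$, to the $K$-points of a $T_0$-definable group. If $G$ is definably amenable, this map can be chosen to be a homomorphism on $G^{00}_M$.
\end{theo}

The proof uses no stabilizer theorem in $T$. Instead, we consider the ways of assigning to \emph{every} $g \in G$ a point of $H$, up to a constant factor, compatibly with algebraic closure. We call them frames. They are few in number, and the stabilizer of one of them in $G \times H$ is essentially the graph of the required map.

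In Section 3, we specialize to fields. There, the assumption on imaginaries turns out to be automatic as well.

\begin{theo}[Theorem \ref{theo_groups}]
Let $K$ be an algebraically bounded field, or differential field of characteristic $0$, possibly with extra structure. Let $G$ be any group interpretable in $K$, over a model $M$. Then there are a definable subgroup $G_0$ of finite index, a connected algebraic group $H$, and a definable central quasi-homomorphism $G_0 \to H(K)$ with purely imaginary fibers, all over $M$. If $G$ is definably amenable, there is a definable homomorphism from $G^{00}_M$ to an algebraic group, with purely imaginary kernel.
\end{theo}

\begin{theo}[Theorem \ref{theo_fields}]
An infinite field interpretable in an algebraically bounded field $K$ is either purely imaginary, or definably isomorphic to a finite extension of $K$.
\end{theo}

Under the hypotheses of Theorem \ref{theo_wang}, Wang obtained an embedding into a finite extension. Fields definable in dp-minimal and in $1$-h-minimal fields are treated in \cite{HHP} and \cite{AH}. Our results say nothing about groups and fields which are themselves purely imaginary. For groups in fields with generic derivations, see also \cite{PPR}; for covers of semialgebraic groups, see \cite{Bar}.

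Section 4 is devoted to examples. A group of Conversano and Pillay shows that the defect cannot be removed in real closed fields. Over $\Qp$, by contrast, it always can.

\begin{theo}[Theorem \ref{theo_padic}]
Every group definable in $\Qp$ has a definable subgroup of finite index which admits a definable homomorphism, with finite kernel and open image, to the $\Qp$-points of an algebraic group.
\end{theo}

This is Conjecture 1.3 in \cite{PYZ}. It was known for definably amenable groups, by work of Johnson and Yao \cite{JYao}.

\medskip

Throughout, $T$ is a complete $\LL$-theory with monster model $\U$, and we work in $T^{eq}$. The letters $M, N$ denote small elementary substructures, which need not be saturated. For group elements, juxtaposition denotes the product, and tuples are written with commas.

\section{Generic types, group configurations and quasi-homomorphisms}

Let $\LL_0 \subseteq \LL$, and let $T_0$ be a complete stable $\LL_0$-theory which eliminates quantifiers and imaginaries. Let $K$ be the $\LL_0$-structure underlying $\U$, on the sorts of $\LL_0$, and write $K_M$ for $K \cap M$. We assume that $K$ embeds in a model of $T_0$. Fix a $|\U|^+$-saturated $\U' \succ \U$, with $\LL_0$-part $K'$, and a model $\Omega \supseteq K'$ of $T_0$ which is $|\U'|^+$-saturated and strongly $|\U'|^+$-homogeneous. A subscript $0$ indicates notions computed in $\Omega$. Independence is always meant in the sense of $T_0$.

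Let $C \subseteq \Omega$ be small. By definability of types and quantifier elimination, there is a model $N$ such that every $\LL_0(C)$-formula defines on $K$ an $N$-definable set. The elements of $\dcl_0(KC)$ have the form $F(e)$, with $F$ an $\LL_0(C)$-definable function and $e$ a tuple in $K$. So $\dcl_0(KC)$ is a union of sets interpretable over $N$, on which all $\LL_0(C)$-definable relations are $N$-definable. This gives a meaning to definable maps into $\dcl_0(KC)$. It is the usual one if $C = \emptyset$ and $K = \dcl_0(K)$.

\begin{defi}
Let $G$ be an $M$-definable group. A \emph{system of coordinates} for $G$ is a small, possibly infinite, tuple $\pi$ of $M$-definable maps from $G$ to sorts of $K$, such that
\[ \pi(xy^{-1}) \subseteq \acl_0(K_M, \pi(x), \pi(y)) \quad \text{for all } x,y \in G. \]
\end{defi}

\begin{theo}\label{theo_main}
Let $\pi$ be a system of coordinates for $G$, and $\pi_0$ a finite subtuple of $\pi$. Then there are an $M$-definable subgroup $G_0 \leq G$ of finite index, an $\LL_0(K_M)$-definable group $H$, and an $M$-definable central quasi-homomorphism $f : G_0 \to H(\dcl_0(K))$, such that $\pi_0$ takes finitely many values on each fiber of $f$.
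\end{theo}

The proof occupies the next four subsections, in which $G$ and $\pi$ are fixed. Note that $\pi(x)$ and $\pi(x^{-1})$ are interalgebraic over $K_M$. By compactness, we also have the following uniformity.

\begin{itemize}
\item[(U)] For each finite $\pi_0 \subseteq \pi$, there are a finite $\pi_1 \subseteq \pi$, an integer $m$, and an $\LL_0(K_M)$-formula $\chi(w;z,z')$ with at most $m$ solutions $w$ for any $z,z'$, such that $\chi(\pi_0(xy); \pi_1(x), \pi_1(y))$ holds for all $x,y \in G$.
\end{itemize}

In independence statements, an element $g$ of $G$ stands for $\pi(g)$, and $K_M$ is always part of the base. By quantifier elimination, if $\tp(x/MB)$ is finitely satisfiable in $M$, then $x \ind B$.

\subsection{Generic types}

Since $G$ is not assumed to be definably amenable, it need not have f-generic types. We find a substitute in the semigroup of coheirs, whose use in model theory goes back to Newelski \cite{Ne}.

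\begin{prop}\label{prop_generic}
There is a global type $p$ in $G$, finitely satisfiable in $M$, with the following properties. Let $B$ be a set of elements of $G$ and of $K$, and let $g \in B \cap G$.
\begin{enumerate}
\item If $y \models p|_{MB}$, then $yg \ind B$.
\item If $y \models p|_M$ and $\tp(B/M,y)$ is finitely satisfiable in $M$, then $gy \ind B$.
\end{enumerate}
The same holds for elements of $\U'$.
\end{prop}

\begin{proof}
An ultrafilter $q$ on $G(M)$ has an average type $q|_B$ over any $B \supseteq M$, and every type in $G$ which is finitely satisfiable in $M$ arises in this way. The ultrafilters form a compact right topological semigroup. Its product $*$ satisfies: if $y \models r|_B$ and $x \models q|_{B,y}$, then $xy \models (q*r)|_B$. The semigroup has a smallest ideal, which is both the union of the minimal left ideals and the union of the minimal right ideals \cite[Theorem 2.8]{HS}. Let $p$ belong to it. Then, for every $q$, there are $q'$ and $q''$ with
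\[ p*q*q' = p = q''*q*p. \]

\begin{claim}\label{claim_chain}
(i) If $p*r=p$, $e \models r|_M$ and $y \models p|_{M,e}$, then $ye \ind e$.

(ii) If $r*p=p$, $y \models p|_M$ and $e \models r|_{M,y}$, then $ey \ind e$.
\end{claim}

\begin{proof}
Suppose that (i) fails. Then there are a finite $\pi_0 \subseteq \pi$ and an $\LL_0(K_M)$-formula $\psi$, such that $\psi(\pi_0(ye), \pi_0(e))$ holds and $\psi(w,\pi_0(e))$ $l$-divides over $K_M$, for some $l$. Take $\pi_1, m, \chi$ as in (U), and put
\[ \theta(x;z,z') := \exists w\, \big(\chi(w;x,z) \wedge \psi(w,z')\big). \]
Fix $n$. Choose $e_n, \dots, e_1$ realizing $r$, and then $y_0$ realizing $p$, each over $M$ and the elements already chosen. Put $y_i = y_{i-1}e_i$. As $p*r=p$, the element $y_i$ realizes $p$ over $M,e_{i+1},\dots,e_n$. Hence $(y_{i-1},e_i) \equiv_M (y,e)$. Let $s_i = (e_{i+1}\cdots e_n)^{-1}$, so that $y_i = y_ns_i$. Then $\pi_1(y_n)$ satisfies all the formulas
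\[ \theta_i(x) := \theta(x; \pi_1(s_i), \pi_0(e_i)), \qquad 1 \leq i \leq n. \]
Let $B_i = \acl_0(K_M, \pi(e_{i+1}),\dots,\pi(e_n))$. This set contains $\pi(s_i)$ and the parameters of $\theta_j$ for $j>i$. Since $e_i \ind B_i$, the formula $\psi(w,\pi_0(e_i))$ still $l$-divides over $B_i$. By the pigeonhole principle, $\theta_i$ then $(m(l-1)+1)$-divides over $B_i$. As $n$ is arbitrary, $\theta$ has the tree property. This contradicts the stability of $T_0$.

For (ii), choose $y_0$ first, then $e_1,\dots,e_n$, each over the previous elements. Put $y_i = e_iy_{i-1}$ and $s_i = (e_n \cdots e_{i+1})^{-1}$. Again $(y_{i-1},e_i) \equiv_M (y,e)$, and $e_i \ind B_i$ by symmetry. Now $y_i = s_iy_n$, and the same argument applies, with the last two arguments of $\chi$ exchanged.
\end{proof}

In both parts of the proposition, we have $y \ind B$. So $yg$ and $gy$ are independent from $B$ over $g$, and it suffices to treat the case $B=\{g\}$.

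For the first part, let $g \models q|_M$, and take $q'$ with $p*q*q'=p$. We may choose $g' \models q'|_M$ in such a way that $g \models q|_{M,g'}$ and $y \models p|_{M,g,g'}$. Put $e=gg'$. The claim gives $ye \ind e$. Since $y \ind (g,g')$, we get $ye \ind (g,g')$, and thus $yg \ind_{g'} g$. As $g \ind g'$, it follows that $yg \ind g$.

For the second part, let $g \models q|_{M,y}$, take $q''$ with $q''*q*p=p$, and let $g' \models q''|_{M,y,g}$. Put $e = g'g$. In the same way, $ey \ind e$ yields $ey \ind (g,g')$, then $gy \ind_{g'} g$, and finally $gy \ind g$.
\end{proof}

\subsection{Group configurations and frames}

We use Hrushovski's group configuration theorem for possibly infinite tuples. See \cite[Theorem 5.4.5]{Pi96} and, for infinite tuples, \cite{KP} or \cite[Section 3]{BMW}. For the last sentence below, see \cite{Hr90} and \cite[Theorem 5.18]{Po}.

\begin{fact}\label{fact_config}
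In a stable theory, let six tuples be placed at the intersection points of four lines in general position. Suppose that, over a set $B$, each of them is algebraic over the two others on any line through it, and that non-collinear triples are independent. Then, given one of the lines, there are a small set $A \supseteq B$ independent from the six tuples over $B$, a $*$-definable group over $A$, and elements $u,v$ of this group, such that $u$, $v$, $uv$ are respectively interalgebraic over $A$ with the three tuples on that line. Moreover, a $*$-definable group is an inverse limit of type-definable groups, and a type-definable group is an intersection of definable subgroups of a definable group, over the same parameters.
\end{fact}

In $\U'$, choose $c \models p|_M$ such that $\tp(c/\U)$ is an heir of $p|_M$. Then choose $b \models p|_{\U,c}$ and $a \models p|_{\U,b,c}$. Consider the lines
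\[ (a,b,ab), \qquad (b,c,bc), \qquad (ab,c,abc), \qquad (a,bc,abc). \]
The triple $(a,b,c)$ is independent. Part 1 of Proposition \ref{prop_generic} gives $ab \ind b$, $bc \ind c$ and $abc \ind (b,c)$. Part 2 gives $ab \ind a$, $bc \ind b$ and $abc \ind (a,b)$. So the points on each line are pairwise independent. Consequently, an independent triple stays independent when one of its points is replaced with the third point on a line joining it to another point of the triple. Every non-collinear triple is reached from $(a,b,c)$ by such moves. Hence Fact \ref{fact_config} applies over $K_M$.

After enlarging $A$ and moving it by an automorphism, we may assume that $A$ is a model of $T_0$, independent from $K'$ over $K_M$. All independence relations between subsets of $K'$ then hold over $A$ as well. We write
\[ [g_1,\dots,g_n] := \acl_0(A,\pi(g_1),\dots,\pi(g_n)). \]
Thus $[1]=A$, $[g^{-1}]=[g]$ and $[gg'] \subseteq [g,g']$. Let $\kappa$ be a small infinite cardinal bounding the sizes of these sets.

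Let $\pi_0$ be as in Theorem \ref{theo_main}, and $\pi_1$ as in (U). Projecting the group of Fact \ref{fact_config} to a large enough type-definable quotient, we get an $A$-definable group $H$, and $u,v \in H$ with
\begin{equation}\label{eq_triple}
u \in [b], \qquad v \in [c], \qquad uv \in [bc], \qquad \pi_1(b) \subseteq \acl_0(A,u).
\end{equation}
From now on, $G$ means $G(\U)$, and $H$ means $H(\Omega)$. For $Y \subseteq G \times H$, we let $Y_g \subseteq H$ denote the fiber over $g$.

\begin{defi}
Let $E = \{(g,h) \in G \times H \mid h \in [g]\}$. A \emph{frame} is a subset $X \subseteq E$ such that $XX^{-1} \subseteq E$ and, for every $g \in G$, the fiber $X_g$ is a coset $H(A)h$.
\end{defi}

\begin{prop}\label{prop_frame}
There is a frame $X$ containing $(1,1)$, such that $\pi_0(g) \subseteq \acl_0(A,h)$ for all $(g,h) \in X$.
\end{prop}

\begin{proof}
Put $X = \{(g,h) \in E \mid hv \in [gc]\}$. It contains $(1,1)$. Let $(g,h), (g',h') \in X$. Then
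\[ hh'^{-1} = (hv)(h'v)^{-1} \in [g,g'] \cap [gc,g'c] = [g,g'] \cap [gc,gg'^{-1}]. \]
Since $\tp(c/\U)$ is an heir, part 2 of Proposition \ref{prop_generic} gives $gc \ind (g,g')$. So this intersection is $[gg'^{-1}]$. Hence $XX^{-1} \subseteq E$. Taking $g=g'$, we see that each nonempty fiber is a coset $H(A)h$.

It remains to find, for each $g \in G$, one $h \in X_g$ with $\pi_0(g) \subseteq \acl_0(A,h)$. Let $t = gb^{-1}$. As $[t] = [bg^{-1}]$, part 1 of Proposition \ref{prop_generic} gives $t \ind (g,c)$. We have $g=tb$ and $gc = t(bc)$. So, by \eqref{eq_triple} and (U),
\[ u \in [t,g], \qquad uv \in [t,gc], \qquad \pi_0(g) \subseteq \acl_0(A,\pi(t),u). \]
Choose $\LL_0(A)$-formulas $\phi_1,\phi_2,\phi_3$ witnessing these relations, each having finitely many solutions in its first variable for all values of the others. Then $\pi(t)$ satisfies the following formula in $z$, whose parameters lie in $[g,c]$:
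\[ \exists h \in H\, \big( \phi_1(h;z,\pi(g)) \wedge \phi_2(hv;z,\pi(gc)) \wedge \phi_3(\pi_0(g);z,h) \big). \]
The type $\tp_0(\pi(t)/[g,c])$ does not fork over the model $A$, so it is finitely satisfiable in $A$. Hence the formula has a solution $z$ in $A$. A corresponding $h$ is as required.
\end{proof}

We fix this frame $X$. The next lemma shows that frames are very rigid.

\begin{lemma}\label{lemma_rigid}
\begin{enumerate}
\item Let $Y$ be a frame, $(g,h) \in E$, and $(y,w) \in Y$ with $y \models p|_{M,g}$. If $hw^{-1} \in [gy^{-1}]$, then $(g,h) \in Y$.
\item There are at most $\kappa$ frames. Moreover, there is $y_0 \in G$ such that distinct frames have distinct fibers over $y_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first point, take $h' \in Y_g$. Then $h'w^{-1} \in [gy^{-1}]$, so $hh'^{-1} \in [g] \cap [yg^{-1}]$. This intersection is $A$, by Proposition \ref{prop_generic}. So $h \in H(A)h' = Y_g$.

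It follows that two frames which differ over $g$ also differ over any $y \models p|_{M,g}$. Given a small family of frames, choose for each pair a point over which they differ. Let $y_0 \in G$ realize $p$ over $M$ and all these points. The fibers over $y_0$ are then pairwise disjoint nonempty subsets of $[y_0]$. So the family has size at most $\kappa$, which proves the second point.
\end{proof}

Let $\Gamma_0 = \{\gamma \in G \times H \mid X\gamma = X\}$. It is a subgroup of $G \times H$, and it is contained in $X$ because $(1,1) \in X$. Let $\Delta \leq H(A)$ be its fiber over $1$, and let $H_1$ be the centralizer of $\Delta$ in $H$. By stability, $H_1$ is the centralizer of a finite subset $\Delta_0 \subseteq \Delta$, so it is $A$-definable. Put $\Gamma = \Gamma_0 \cap (G \times H_1)$.

\begin{prop}\label{prop_Gamma}
The projection $G_0$ of $\Gamma$ has index at most $\kappa$ in $G$. The fiber of $\Gamma$ over $1$ is contained in $H(A)$, and central in $H_1$.
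\end{prop}

\begin{proof}
If $\gamma \in X$, then $X\gamma^{-1}$ is a frame. Also, $X\gamma_1^{-1} = X\gamma_2^{-1}$ implies $\gamma_1^{-1}\gamma_2 \in \Gamma_0$. So, by Lemma \ref{lemma_rigid}, the set $X$ is covered by $\kappa$ cosets of $\Gamma_0$. The subgroup $\{1\} \times \Delta$ is normal in $\Gamma_0$ and has size at most $\kappa$. So the centralizer $\Gamma$ of $\{1\} \times \Delta_0$ has index at most $\kappa$ in $\Gamma_0$. As $X$ projects onto $G$, the first assertion follows. The fiber of $\Gamma$ over $1$ is $\Delta \cap H_1$, which gives the second.
\end{proof}

\subsection{Definability}

So far, $\Gamma$ is only an abstract group. Let $C=[y_0]$, with $y_0$ as in Lemma \ref{lemma_rigid}. Let $N \succeq M$ contain $y_0$, and be such that $\LL_0(C)$-formulas define $N$-definable sets on $K$. Note that $C \ind_{K_N} K$.

A \emph{finite family} is an $\LL_0(C)$-definable family $\Phi = (\Phi(z))_z$ of nonempty finite subsets of $H$, of bounded size. Pointwise products and inverses of finite families are finite families. For $Y \subseteq G \times H$, we put
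\[ Y^{\Phi} = \{ (g,e) \mid g \in G,\ e \text{ a tuple in } K,\ \Phi(e) \subseteq Y_g \}. \]
We say that a set in $\U$ is \emph{open} if it is a union of $N$-definable sets. For instance, $E^\Phi$ is open. Indeed, for each algebraic $\LL_0(A)$-formula $\rho$, the condition that all $h \in \Phi(e)$ satisfy $\rho(h,\pi(g))$ is an $\LL_0(C)$-formula in $e$ and $\pi(g)$. By saturation, openness is preserved by universal quantification over $N$-type-definable sets.

\begin{lemma}\label{lemma_open}
Let $Y$ be $X$ or $\Gamma$. Then every $Y^\Phi$ is open. Moreover, if $Y_g \neq \emptyset$, then $(g,e) \in Y^\Phi$ for some $\Phi$ and $e$.
\end{lemma}

\begin{proof}
Consider the pairs $(\sigma,\tau) \in \Aut(\U/N) \times \Aut(\Omega/C)$ which agree on $K$. By the choice of $N$, every $\sigma \in \Aut(\U/N)$ occurs in such a pair. These pairs act on $G \times H$, preserve $E$, and permute the frames. They fix $y_0$ and $X_{y_0} \subseteq C$. So they preserve $X$, and hence $\Gamma$.

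This has two consequences. First, $X^\Phi$ is $\Aut(\U/N)$-invariant. Second, if $h \in Y_g$, the orbit of $h$ under $\Aut(\Omega/KC)$ lies in $Y_g$. This orbit is finite, hence $\LL_0(KC)$-definable, so it has the form $\Phi(e)$. This proves the last assertion.

Now choose $(y,d) \in X^\Psi$ with $y \models p|_N$, and let $Q \subseteq X^\Psi$ be the set of realizations of $\tp(y,d/N)$. For every $g \in G$, there is $(y',d') \in Q$ with $y' \models p|_{N,g}$. So, by the definition of a frame and Lemma \ref{lemma_rigid}, we have $(g,e) \in X^\Phi$ if and only if
\[ (g,e) \in E^\Phi, \quad\text{and}\quad \Phi(e)\Psi(d')^{-1} \subseteq E_{gy'^{-1}} \text{ for all } (y',d') \in Q. \]
This condition is open.

By compactness, there are finitely many $N$-definable sets $D_i \subseteq X^{\Phi_i}$ whose projections cover $G$. Let $D \subseteq X$ be the union of the sets $\{g\} \times \Phi_i(e)$, for $(g,e) \in D_i$. Then $X = (\{1\} \times H(A))D$. Hence $\gamma \in \Gamma_0$ if and only if $D\gamma \cup D\gamma^{-1} \subseteq X$. So $\Gamma_0^\Phi$ is obtained from open conditions by universal quantification over the $D_i$, and is open. Since $H_1$ is $A$-definable, $\Gamma^\Phi$ is open too.
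\end{proof}

\begin{prop}\label{prop_over_C}
The subgroup $G_0$ is definable and has finite index. There are an $A$-definable group $H_2$ and a definable central quasi-homomorphism $f_1 : G_0 \to H_2(\dcl_0(KC))$ such that, for all $g \in G_0$, we have $f_1(g) \in [g]$ and $\pi_0(g) \subseteq \acl_0(A,f_1(g))$.
\end{prop}

\begin{proof}
By Lemma \ref{lemma_open} and Proposition \ref{prop_Gamma}, $G_0$ is an open subgroup of small index. By compactness, it is definable and of finite index. By compactness again, it is covered by the projections of finitely many $N$-definable sets $D_i \subseteq \Gamma^{\Phi_i}$. Let $D \subseteq \Gamma$ be the union of the sets $\{g\} \times \Phi_i(e)$, for $(g,e) \in D_i$.

Let $\Sigma$ be the fiber over $1$ of $DD^{-1} \cup DDD^{-1}$. It is contained in $H(A)$, and central in $H_1$. It is the union of finitely many definable families of finite sets, such as the sets $\Phi_i(e)\Phi_j(e')\Phi_k(e'')^{-1}$ for $(g,e) \in D_i$, $(g',e') \in D_j$ and $(gg',e'') \in D_k$. Being contained in a given finite subset of $A$ is a definable condition on $e,e',e''$. So $\Sigma$ is finite, by compactness.

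The abelian group $\Lambda$ generated by $\Sigma$ has a finite torsion subgroup $\Lambda_0$. Let $H_2 = H_1/\Lambda_0$. Fix a translation-invariant linear order on $\Lambda/\Lambda_0 \simeq \mathbb{Z}^r$. It induces a linear order on each coset of $\Lambda/\Lambda_0$ in $H_2$. For $g \in G_0$, the image of $D_g$ in $H_2$ is a finite subset of such a coset, and we let $f_1(g)$ be its least element.

Two elements of $D_g$ differ by an element of the finite set $\Sigma$, so comparing their images is $\LL_0(A)$-definable. Hence the least element of the image of $\Phi_i(e)$ is an $\LL_0(C)$-definable function of $e$, and $f_1$ is a definable map into $\dcl_0(KC)$. Its defect is contained in the image of $\Sigma$. The last assertions hold because $D \subseteq X$ and $\Lambda_0$ is finite.
\end{proof}

In particular, $\pi_0$ takes a small, hence finite, number of values on each fiber of $f_1$.

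\subsection{Descent}

It remains to eliminate the parameters $C$, which may lie outside $K$. We first record a way of shrinking the target group.

\begin{lemma}\label{lemma_shrink}
Let $f : G_0 \to H$ be a definable central quasi-homomorphism. Let $H^* \leq H$ be a definable subgroup, such that $f(G_0)$ meets only finitely many right cosets of $H^*$. Then some definable subgroup of finite index in $G_0$ has a definable central quasi-homomorphism to $H^*$, each fiber of which is covered by finitely many fibers of $f$. It is defined over any model over which the data are defined.
\end{lemma}

\begin{proof}
Let $\Lambda$ be generated by the defect. Modulo $\Lambda$, the map $f$ is a homomorphism. So $G_1 = f^{-1}(H^*\Lambda)$ is a subgroup of finite index. It is the preimage of finitely many distinct cosets $H^*\lambda_j$, with $\lambda_j \in \Lambda$, so it is definable. Send $g \in G_1$ to $f(g)\lambda_j^{-1}$ when $f(g) \in H^*\lambda_j$.
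\end{proof}

\begin{proof}[Proof of Theorem \ref{theo_main}]
Let $d \in C$ be a finite tuple over which $H_2$ is defined, and such that $f_1$ takes values in $\dcl_0(K,d)$. Write $H_2 = H(d)$, for an $\LL_0$-definable family $H(x)$. We perform a Weil restriction along $\tp_0(d/K)$.

Say that an $\LL_0$-formula $\phi(x,e)$, with $e \in \Omega$, holds \emph{generically} if it belongs to all nonforking extensions of $\tp_0(d/K)$ to $\Omega$. These extensions have only finitely many $\phi$-types, so this condition on $e$ is $\LL_0(K)$-definable. Let $\HH$ be the group of $\LL_0(\Omega)$-definable functions $s$ such that $s(x) \in H(x)$ generically, modulo generic equality. By elimination of imaginaries, $\HH$ is a directed union of $\LL_0(K)$-definable sets, which we call pieces. Multiplication and inversion are $\LL_0(K)$-definable on pieces. Enlarging $N$, we may assume that all this is defined over $K_N$.

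A formula over $K$ holds generically if and only if it holds at $d$. So, sending $s(d)$ to the class of $s$, for $s$ definable over $K$, we get an injective homomorphism
\[ H_2(\dcl_0(K,d)) \to \HH(\dcl_0(K)). \]
It maps central elements of $H_2$ to central elements of $\HH$. Composing it with $f_1$, we get a definable central quasi-homomorphism $f_2 : G_0 \to \HH(\dcl_0(K))$. It has the same fibers as $f_1$, and takes values in one piece.

\begin{claim}\label{claim_germ}
For all $g \in G_0$, we have $f_2(g) \in \acl_0(K_N,\pi(g))$.
\end{claim}

\begin{proof}
Let $B = \acl_0(K_N,\pi(g))$, and write $f_1(g) = s(d)$ with $s$ definable over $K$. Since $f_1(g) \in [g]$ and $C \ind_{K_N} K$, we have $(d,s(d)) \ind_B K$. So each nonforking extension of $\tp_0(d,s(d)/K)$ to $\Omega$ is fixed by every $\tau \in \Aut(\Omega/B)$. Such an extension contains the formula $w=s(x)$, hence also $w=\tau(s)(x)$. Thus $\tau(s)$ and $s$ agree generically.
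\end{proof}

By compactness, the claim also holds in $\U'$. Choose $g_0 \in G(N)$ such that $y := bg_0$ lies in $G_0(\U')$. The type $\tp_0(f_2(y)/K)$ is finitely satisfiable in $\dcl_0(K)$, so it is stationary. Let $q$ be its nonforking extension to $\Omega$, which is definable over $K$. Let $S = \{h \in \HH \mid qh = q\}$. If $q$ concentrates on a piece $P$, then $S \subseteq P^{-1}P$. So $S$ is type-definable over a small subset of $K$. By the last sentence of Fact \ref{fact_config} and compactness, $S$ is contained in an $\LL_0(K)$-definable subgroup $H^*$ of $\HH$.

Let $g \in G_0$. The product $f_2(y)f_2(g)$ differs from $f_2(yg)$ by an element of the defect. So it lies in $\acl_0(K_N,\pi(yg))$, by the claim. Also $yg \ind K$, by Proposition \ref{prop_generic}. Hence the type $qf_2(g)$ does not fork over $K_N$. There is only a small number of such types. So $f_2(G_0)$ meets a small number of right cosets of $S$. By compactness, it meets finitely many right cosets of $H^*$.

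The proof of Lemma \ref{lemma_shrink} applies in $\HH$. It yields the conclusion of the theorem, over some model containing $M$. By compactness, the number of values of $\pi_0$ on a fiber is bounded. Once the formulas and the bounds are fixed, the conclusion is a first-order condition on the parameters. So these can be found in $M$.
\end{proof}

\subsection{From quasi-homomorphisms to homomorphisms}

Let $f : G_0 \to H$ be as in Theorem \ref{theo_main}, and let $\Lambda$ be the group generated by its defect. After dividing $H$ by the torsion subgroup of $\Lambda$, which is finite, we may identify $\Lambda$ with $\mathbb{Z}^r \subseteq \mathbb{R}^r$. The map $\omega(x,y) = f(x)f(y)f(xy)^{-1}$ is then definable, has finite image in $\mathbb{R}^r$, and satisfies
\begin{equation}\label{eq_cocycle}
\omega(x,y) + \omega(xy,z) = \omega(y,z) + \omega(x,yz).
\end{equation}
A \emph{primitive} of $\omega$ on a subgroup $P$ is a map $\varphi : P \to \mathbb{R}^r$ such that $\omega(x,y) = \varphi(x)+\varphi(y)-\varphi(xy)$ for $x,y \in P$. There is at most one bounded primitive on $P$, because a bounded homomorphism to $\mathbb{R}^r$ is zero. If $P$ has a left-invariant mean $\mu$ for which the functions $\omega(x,\cdot)$ are integrable, then
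\begin{equation}\label{eq_mean}
\varphi(x) = \int_P \omega(x,z)\, d\mu(z)
\end{equation}
is a bounded primitive, as one sees by integrating \eqref{eq_cocycle} in $z$. This is the usual argument for the vanishing of bounded cohomology of amenable groups.

\begin{prop}\label{prop_straighten}
Suppose that $\omega$ has a bounded primitive on $G_0(M)$; this holds if $G$ is definably amenable. Then there is an $M$-definable central quasi-homomorphism $f' : G_0 \to H$ which is a homomorphism on $G^{00}_M$, and each fiber of which is covered by finitely many fibers of $f$.
\end{prop}

\begin{proof}
If $G$ is definably amenable, so is $G_0$, and \eqref{eq_mean} applies to $G_0(M)$.

Let $\varphi$ be a bounded primitive on $G_0(M)$. Put $\varphi_n(x) = \frac1n \sum_{i=1}^{n-1} \omega(x^i,x)$. This is an $M$-definable function on $G_0$, with finite image. On $G_0(M)$, we have $\varphi_n(x) = \varphi(x) - \varphi(x^n)/n$. So, for some constant $k$,
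\[ |\varphi_n(x) - \varphi_m(x)| \leq \tfrac{k}{n} + \tfrac{k}{m}, \qquad |\varphi_n(x)+\varphi_n(y)-\varphi_n(xy) - \omega(x,y)| \leq \tfrac{3k}{n}. \]
These inequalities are first-order, so they hold on $G_0$. Hence the $\varphi_n$ converge uniformly on $G_0$, to a primitive which we still call $\varphi$.

Modulo $\mathbb{Z}^r$, the map $\varphi$ is a homomorphism to a torus. Its kernel is $M$-type-definable and of bounded index, so it contains $G^{00}_M$. Fix $n > 2k$, and let $\lambda(x) \in \Lambda$ be a lattice point nearest to $\varphi_n(x)$, chosen as a function of $\varphi_n(x)$. The map $\lambda$ is $M$-definable, has finite image, and equals $\varphi$ on $G^{00}_M$. So $f'(x) = f(x)\lambda(x)^{-1}$ is as required.
\end{proof}

\begin{lemma}\label{lemma_blind}
Let $\pi_0 : G \to K^n$ be $M$-definable, with fibers blind to $K$. Then, for all $x,y \in G$, we have $K \cap \acl(M,x,y) \subseteq \acl(M,\pi_0(x),\pi_0(y))$.
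\end{lemma}

\begin{proof}
Let $B \supseteq M$ and $w \in K \cap \acl(B,x)$. A formula witnessing this gives a finite correspondence from the fiber of $\pi_0$ through $x$ to $K$, defined over $B$ and $\pi_0(x)$. Its image is finite and contains $w$. So $w \in \acl(B,\pi_0(x))$. Apply this twice.
\end{proof}

\begin{coro}\label{coro_abstract}
Assume that $K = \dcl_0(K)$, and that $K \cap \acl(MB) \subseteq \acl_0(K_MB)$ for all $B \subseteq K$. Let $G$ be an $M$-definable group, with an $M$-definable map $\pi_0 : G \to K^n$ whose fibers are blind to $K$. Then there are an $M$-definable subgroup $G_0$ of finite index, an $\LL_0(K_M)$-definable group $H$, and an $M$-definable central quasi-homomorphism $f : G_0 \to H(K)$ whose fibers are blind to $K$. If $G$ is definably amenable, $f$ can be taken to be a homomorphism on $G^{00}_M$.
\end{coro}

\begin{proof}
By Lemma \ref{lemma_blind}, $\pi_0$ is a system of coordinates. Apply Theorem \ref{theo_main} and Proposition \ref{prop_straighten}. Each fiber of the resulting map is covered by finitely many fibers of $\pi_0$.
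\end{proof}

\section{Algebraically bounded fields}

In this section, $K$ is an infinite field, and $T$ may have further structure and further sorts. We take for $T_0$ a completion of ACF. To treat ordinary and differential fields together, we fix a $\emptyset$-definable derivation $\partial$ on $K$, which is assumed to be zero in positive characteristic. We write $\nabla a = (a,\partial a,\partial^2 a,\dots)$.

\begin{defi}
The theory $T$ is \emph{$\partial$-bounded} if $K \cap \acl(N,a) \subseteq K_N(\nabla a)^{\alg}$, for all models $N$ and all tuples $a$ in $K$. If this holds with $\partial = 0$, we say that $T$ is \emph{algebraically bounded}.
\end{defi}

If all sorts are interpretable in $K$, the algebraically bounded fields and differential fields of \cite{W} satisfy this condition. With arbitrary extra sorts, we ask for it over models, which is how it is used in \cite{W}.

We assume from now on that $T$ is $\partial$-bounded. Then $K$ is perfect, as observed in \cite{JYe}. Indeed, in characteristic $p$, if $t \notin K^p$, the injection $(x,y) \mapsto x^p+ty^p$ would make two independent transcendentals algebraic over one element. So $K = \dcl_0(K)$.

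We say that a set is \emph{interpretable in $K$} over $M$ if it is the quotient of an $M$-definable subset of some $K^n$ by an $M$-definable equivalence relation. For an element $e$ of such a set, let $M\langle e\rangle$ be the differential field $K \cap \dcl(M,e)$.

\begin{lemma}\label{lemma_imaginaries}
Let $e_1,e_2$ belong to sets interpretable in $K$ over $M$, and let $N \succeq M$. Then every $w \in K \cap \acl(N,e_1,e_2)$ is algebraic over the compositum $K_N M\langle e_1\rangle M\langle e_2\rangle$.
\end{lemma}

\begin{proof}
We first show that, for any small $B \subseteq K$, such an element $e$ has a representative $a \in K^n$ with $\nabla a$ algebraically independent from $B$ over $M\langle e\rangle$. Start with any representative $a$, and let $z$ be a transcendence basis of $\nabla a$ over $M\langle e\rangle$. Suppose that no realization of $\tp(z/M,e)$ is algebraically independent over $M\langle e\rangle(B)$. By compactness, a finite subtuple of $z$ lies in an $(M,e)$-definable set $Y \subseteq K^m$ whose ideal in $K[x_1,\dots,x_m]$ is nonzero. This ideal is invariant under $\Aut(\U/M,e)$, so its field of definition is contained in $M\langle e\rangle$. This contradicts the choice of $z$.

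Now choose a representative $a_1$ of $e_1$ in this way, with $B$ containing $K_N$, $w$ and $M\langle e_2\rangle$. Then choose a representative $a_2$ of $e_2$, with $B$ containing $K_N$, $w$, $M\langle e_1\rangle$ and $\nabla a_1$. The element $w$ is algebraic over $K_N(\nabla a_1,\nabla a_2)$. By independence, we can replace $\nabla a_2$ with $M\langle e_2\rangle$, and then $\nabla a_1$ with $M\langle e_1\rangle$.
\end{proof}

\begin{prop}\label{prop_automatic}
Every group $G$ interpretable in $K$ over $M$ has an $M$-definable map to some $K^n$ with purely imaginary fibers.
\end{prop}

\begin{proof}
Let $\pi$ enumerate all $M$-definable maps $G \to K$, so that $\pi(g)$ enumerates $M\langle g\rangle$. By Lemma \ref{lemma_imaginaries}, $\pi$ is a system of coordinates. Let $p$ be as in Proposition \ref{prop_generic}, and let $y \models p|_M$. If $a$ represents $y$, then $M\langle y\rangle \subseteq K_M(\nabla a)^{\alg}$. So there is a finite $\pi_1 \subseteq \pi$ with
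\[ M\langle y\rangle \subseteq K_M(\nabla \pi_1(y))^{\alg}. \]
This follows from finiteness of the transcendence degree if $\partial=0$, and from superstability of $\mathrm{DCF}_0$ otherwise. By (U), there is a finite $\pi_0 \subseteq \pi$ such that $\pi_1(tg)$ is algebraic over $K_M(\pi_0(t),\pi_0(g))$ for all $t,g \in G$.

Let $g \in G$. Take $y \models p|_{M,g}$, and put $t = yg^{-1}$. Then $M\langle y\rangle$ is algebraic over $M\langle t\rangle(\nabla\pi_0(g))$. As $g = t^{-1}y$, so is $M\langle g\rangle$. But $t \ind g$, so $M\langle g\rangle$ is algebraic over $K_M(\nabla\pi_0(g))$. By Lemma \ref{lemma_imaginaries}, we get $K \cap \acl(N,g) \subseteq \acl(N,\pi_0(g))$, for all $N \succeq M$ and all $g$. Hence an $N$-definable finite correspondence from an $N$-definable fiber of $\pi_0$ to $K$ has its image in $N$. So this image is finite.
\end{proof}

The dimension of a definable subset of $K^n$ is that of its Zariski closure. It is also the maximal transcendence degree of its points over a model of definition.

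\begin{theo}\label{theo_groups}
Let $T$ be $\partial$-bounded, and let $G$ be an $M$-definable group. Assume that $G$ is interpretable in $K$ over $M$, or more generally that it has an $M$-definable map to some $K^n$ with purely imaginary fibers.
\begin{enumerate}
\item There are an $M$-definable normal subgroup $G_0$ of finite index, a connected algebraic group $H$ over $K_M$, and an $M$-definable central quasi-homomorphism $f : G_0 \to H(K)$ with purely imaginary fibers.
\item If $G$ is definably amenable, $f$ can be taken to be a homomorphism on $G^{00}_M$.
\item If $T$ is algebraically bounded and $G \subseteq K^n$, then $f$ is finite-to-one, and we can take $\dim H = \dim G$.
\end{enumerate}
\end{theo}

\begin{proof}
By Proposition \ref{prop_automatic}, there is in all cases a map $\pi_0 : G \to K^n$ with purely imaginary fibers. By Lemma \ref{lemma_blind}, $\nabla\pi_0$ is a system of coordinates. Apply Theorem \ref{theo_main}. By the Weil--Hrushovski theorem \cite[Theorem 4.13]{Po}, we may take $H$ to be an algebraic group over the perfect field $K_M$. By Lemma \ref{lemma_shrink}, we may take it connected. Replacing $G_0$ with its normal core, we get the first point. The second is Proposition \ref{prop_straighten}.

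For the third, note that a purely imaginary subset of $K^n$ is finite. So the Zariski closure $Y$ of $f(G_0)$ has dimension $\dim G$. Let $Y_1,\dots,Y_m$ be its components of maximal dimension, and let $\Sigma$ be the defect. For $g \in G_0$, we have $Yf(g) \subseteq Y\Sigma$. So each $Y_if(g)$ is one of the finitely many components of $Y\Sigma$. Hence $f(G_0)$ meets only finitely many right cosets of the identity component $H^*$ of $\{h \mid Y_ih=Y_i \text{ for all } i\}$. This group is defined over $K_M$, and $\dim H^* \leq \dim G$. Apply Lemma \ref{lemma_shrink}. As the new map is finite-to-one, the dimensions are equal.
\end{proof}

\begin{rem}\label{rem_commutators}
The map $f$ induces a definable homomorphism $\rho : G_0 \to H/Z(H)$. The commutators $[x,y]$, for $x \in \ker\rho$ and $y \in G_0$, lie in finitely many fibers of $f$. If $f$ is finite-to-one, the group $\ker\rho$ thus has finitely many commutators. So it is finite-by-abelian, by a classical theorem of B.~H.~Neumann.
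\end{rem}

We turn to fields. As in \cite{W}, we use the group of affine transformations.

\begin{theo}\label{theo_fields}
Let $T$ be $\partial$-bounded. Let $F$ be an infinite definable field which is interpretable in $K$, or has a definable map to some $K^n$ with purely imaginary fibers. If $F$ is not purely imaginary, it embeds definably in a finite extension of $K$. If moreover $T$ is algebraically bounded, $F$ is definably isomorphic to a finite extension of $K$.
\end{theo}

\begin{proof}
First, any subgroup $B \leq F^\times$ of finite index generates $F$ additively. Indeed, its additive span $R$ is a ring. It is a field, since each $x \neq 0$ has a power in $B$. If some $x$ were not in $R$, the elements $x+r$, for $r \in R$, would lie in infinitely many cosets of $R^\times$, which is impossible. Consequently, $0$ and $F_+$ are the only $B$-invariant subgroups of $F_+$.

Apply Theorem \ref{theo_groups} to $G = F_+ \rtimes F^\times$; the hypothesis passes to $G$, since products of purely imaginary sets are purely imaginary \cite{W}. The subgroup $G_0 \cap F_+$ is nonzero and $F^\times$-invariant. So $G_0 = F_+ \rtimes B$, with $B$ of finite index. Let $\rho$ be as in Remark \ref{rem_commutators}. Every element of $F_+$ is the commutator of an element of $F_+$ with an element of $B$. So, if $\rho$ were trivial on $F_+$, the field $F$ would be purely imaginary. Hence $\rho$ is injective on $F_+$.

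Let $U$ and $W$ be the Zariski closures of $\rho(F_+)$ and $\rho(B)$. They are commutative, and $W$ normalizes $U$. The group $U$ is connected, because $F_+$ has no proper $B$-invariant subgroup of finite index. Shrinking $B$, we may assume that $W$ is connected. Let $V$ be the quotient of $U$ by a proper connected $W$-invariant closed subgroup of maximal dimension. The induced map $j : F_+ \to V$ is nonzero and $B$-equivariant, hence injective. So $W$ acts nontrivially on $V$, and $V$ is $W$-minimal.

By Zilber's theorem \cite[Theorem 3.7]{Po}, $V$ is the additive group of a definable field, on which $W$ acts by scalars. By \cite[Theorem 4.15]{Po}, this field is definably isomorphic to the ambient algebraically closed field. All these objects can be defined over a finite Galois extension $L$ of $K$. So we may view $j$ as a definable additive injection $F \to L$, and rescale it so that $j(1)=1$. Then $j(\beta x) = j(\beta)j(x)$ for $\beta \in B$ and $x \in F$. Since $B$ spans $F$, the map $j$ is a field embedding.

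Assume now that $T$ is algebraically bounded, and identify $F$ with its image in $L$. We show that $K \subseteq F$. Let $\sigma_1,\dots,\sigma_m$ be the distinct restrictions to $F$ of the elements of $\mathrm{Gal}(L/K)$, so that $m = [FK:K]$.

\begin{claim}
The field $F$ is Zariski dense in $FK \simeq K^m$.
\end{claim}

\begin{proof}
The $\sigma_i$ give a linear change of coordinates. So, if the claim fails, the additive group of tuples $(\sigma_1(x),\dots,\sigma_m(x))$, for $x \in F$, is killed by a nonzero additive polynomial \cite[Chapter VI, \S 12]{La}. By linear independence of characters, the characteristic is then $p>0$, and some $\tau \in \mathrm{Gal}(L/K)$ agrees on $F$ with $x \mapsto x^{p^e}$, for some $e>0$. This is impossible, since $\tau$ has finite order and $F$ is infinite.
\end{proof}

Suppose that $t \in K \setminus F$, and let $N$ contain $t$ and all the parameters. By the claim and saturation, there are $x_1,x_2 \in F$ whose $2m$ coordinates are algebraically independent over $K_N$. They are definable over $N$ and $x_1+tx_2$, which has only $m$ coordinates. This contradicts algebraic boundedness.
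\end{proof}

\section{Examples}

\subsection{Henselian, PAC and differential fields}

Pure henselian valued fields of characteristic $0$ are algebraically bounded \cite{vdD}. So Theorems \ref{theo_groups} and \ref{theo_fields} apply to all groups and fields interpretable in them. No condition on the residue field, the value group or the ramification is needed, and no classification of imaginaries is used. The theorems also apply to all perfect PAC fields \cite{CH}, whether or not their Galois group is bounded, and to all algebraically bounded differential fields in the sense of \cite{W}, whether or not they are NIP.

Other operators can be handled in the same way. Suppose that $\sigma$ is a definable automorphism of a perfect field $K$, and that $K \cap \acl(M,a)$ is always algebraic over the field generated by $K_M$ and the $\sigma^i(a)$, for $i \in \mathbb{Z}$. Then $(\sigma^i)_{i \in \mathbb{Z}}$ is a system of coordinates for every $M$-definable group $G \subseteq K^n$. So Theorem \ref{theo_main} gives a finite-to-one central quasi-homomorphism from a subgroup of finite index to an algebraic group.

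\subsection{Real closed fields}

The following group, from \cite{CP}, shows that the defect in the first point of Theorem \ref{theo_groups} cannot be removed, even after passing to $G^{00}$.

\begin{ex}
Let $K$ be real closed, with $\mathbb{R} \preceq M$. By \cite[Theorem 8.5]{HPP}, the universal cover $\widetilde{S}$ of $\mathrm{SL}_2(\mathbb{R})$ is given by a semialgebraic $\mathbb{Z}$-valued cocycle $\omega$ with finite image. Let $G$ be the central extension of $\mathrm{SL}_2(K)$ by $K_+$ defined by $\omega$. The identity map of the underlying set $K_+ \times \mathrm{SL}_2(K)$ is a central quasi-homomorphism from $G$ to the direct product.

The normal subgroup $G^{00}_M$ projects onto $\mathrm{SL}_2(K)$, so it contains $[G,G]$. As $\widetilde{S}$ and $\mathrm{SL}_2(K)$ are perfect, $[G,G]$ is the subset $\mathbb{Z} \times \mathrm{SL}_2(K)$. Suppose that a definable homomorphism from $G^{00}_M$ to an algebraic group $H$ is nontrivial on $\mathbb{Z}$. Then there are a semialgebraic map $\rho : \mathrm{SL}_2(K) \to H(K)$, and an element $\zeta \neq 1$ commuting with its image, such that
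\[ \rho(g)\rho(g') = \zeta^{\omega(g,g')}\rho(gg'). \]
By transfer, such data exist over $\mathbb{R}$. They give a Borel, hence continuous, homomorphism from $\widetilde{S}$ to a complex algebraic group, which is nontrivial on $\mathbb{Z}$. This is impossible, since $\mathrm{SL}_2(\mathbb{C})$ is simply connected. So every definable homomorphism from $G^{00}_M$ to an algebraic group has infinite kernel.
\end{ex}

\subsection{The $p$-adic field}

By \cite{Pi89}, a group definable in $\Qp$ is a second countable $p$-adic Lie group. Its definable subsets are Borel, and definable homomorphisms are analytic. We also need the following results.

\begin{fact}\label{fact_padic}
\begin{enumerate}
\item Let $S$ be an adjoint $\Qp$-simple group. If $S$ is anisotropic, then $S(\Qp)$ is compact. Otherwise, let $S^+ \leq S(\Qp)$ be the image of the $\Qp$-points of the simply connected cover. Then $S^+$ is open, of finite index and abstractly simple, and its proper open subgroups are compact. See \cite[Chapters 3 and 7]{PR} and \cite{Pr}.
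\item A nontrivial finite product of such groups $S^+$ has a Tits system $(\mathsf{B},\mathsf{N})$ of affine type. In it, $\mathsf{N}$ is closed, the Weyl group is virtually abelian, and the subgroups $\mathsf{B}$ and $\mathsf{P}_s = \mathsf{B} \cup \mathsf{B}s\mathsf{B}$, for $s$ a simple reflection, are compact and open. See \cite{Ti}.
\item A group with a Tits system equals $\mathsf{BNB}$. It is the sum of $\mathsf{N}$ and the $\mathsf{P}_s$, amalgamated along their intersections. This is due to Tits; see \cite[Chapter II, \S 1.7]{Se}.
\item If $G$ is definable over $\Qp$, then $G^{00}$ is the intersection of the $\Qp$-definable subgroups of finite index. See \cite{JYao}.
\end{enumerate}
\end{fact}

\begin{theo}\label{theo_padic}
Let $G \subseteq \Qp^n$ be a group definable in the field $\Qp$. Then there are a definable subgroup $G_2$ of finite index, an algebraic group $H$ over $\Qp$, and a definable homomorphism $G_2 \to H(\Qp)$ with finite kernel and open image.
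\end{theo}

\begin{proof}
Apply Theorem \ref{theo_groups} with $M = \Qp$. We get a finite-to-one central quasi-homomorphism $f : G_0 \to H$, where $H$ is connected and $\dim H = \dim G$. As before Proposition \ref{prop_straighten}, we may assume that its defect is given by a cocycle $\omega$ with values in $\mathbb{Z}^r$. Until the last paragraph, we identify definable groups with their groups of $\Qp$-points. Amenability refers to locally compact groups.

Let $S = \prod_i S_i$ be the adjoint semisimple quotient of the linear group $H/Z(H)$ which has solvable kernel, written as a product of $\Qp$-simple factors. The map $f$ induces a definable homomorphism $G_0 \to S(\Qp)$. By Remark \ref{rem_commutators}, its kernel is (finite-by-abelian)-by-solvable, hence amenable. Its image $O$ is open, since $f(G_0)$ has nonempty interior in $H(\Qp)$.

Let $I$ be the set of indices $i$ such that the projection $O_i$ of $O$ to $S_i(\Qp)$ is not compact. Let $i \in I$. By Fact \ref{fact_padic}(1), $O_i$ contains $S_i^+$. So $O \cap S_i^+$ is an open normal subgroup of $S_i^+$, and thus equals $S_i^+$. Let $G_1$ be the preimage of $S^+ := \prod_{i \in I} S_i^+$ under the map $G_0 \to \prod_{i \in I} S_i(\Qp)$. It is definable and of finite index. The homomorphism $G_1 \to S^+$ is continuous and surjective, hence open. Its kernel is amenable-by-compact, hence amenable.

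\begin{claim}
The cocycle $\omega$ has a bounded primitive on $G_1$.
\end{claim}

\begin{proof}
The functions $\omega(x,\cdot)$ are bounded and Borel. So, by \eqref{eq_mean}, $\omega$ has a bounded primitive $\varphi_P$ on every closed amenable subgroup $P$. By uniqueness, these primitives agree on intersections. If $I$ is empty, then $G_1$ is amenable and we are done.

Otherwise, pull the Tits system of $S^+$ back to $G_1$. By Fact \ref{fact_padic}(2), the resulting subgroups $\mathsf{N}$ and $\mathsf{P}_s$ of $G_1$ are closed and amenable. Let $\widetilde{G}$ be the set $\mathbb{R}^r \times G_1$, with the group law
\[ (v,x)(w,y) = (v+w+\omega(x,y),xy). \]
For $P$ equal to $\mathsf{N}$ or to some $\mathsf{P}_s$, the map $x \mapsto (-\varphi_P(x),x)$ is a homomorphism $P \to \widetilde{G}$. By Fact \ref{fact_padic}(3), these maps extend to a homomorphism $G_1 \to \widetilde{G}$. It has the form $x \mapsto (-\varphi(x),x)$, and $\varphi$ is then a primitive of $\omega$. This primitive is bounded on $\mathsf{B}$ and on $\mathsf{N}$. As $G_1 = \mathsf{BNB}$ and $\omega$ is bounded, it is bounded on $G_1$.
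\end{proof}

By Proposition \ref{prop_straighten}, there is a finite-to-one $\Qp$-definable map $f' : G_1 \to H$ which, in the monster model, is a homomorphism on $G_1^{00}$. By Fact \ref{fact_padic}(4) and compactness, $f'$ is a homomorphism on some $\Qp$-definable subgroup $G_2$ of finite index. Its kernel is finite. Its image has dimension $\dim H$, so it is open.
\end{proof}

\end{document}
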